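\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{Power Laws on Trees from a One-Step Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The total weight $R$ of a weighted branching tree, which models the PageRank of a typical page, solves
$$R \stackrel{\mathcal D}{=} Q+\sum_{i=1}^N C_iR_i .$$
Jelenkovi\'c and Olvera-Cravioto (2010) found the exact asymptotics of $P(R>x)$ when the tail is caused by the weights $C_i$, by $N$, or by $Q$. They used implicit renewal theory in the first case and sample path large deviations in the other two.

We derive all three theorems, under their original hypotheses and with their original constants, from one elementary estimate. It is proved by replacing the summands $C_iR_i$ with a constant, one at a time, inside a smooth test function. The first theorem then follows from the key renewal theorem, and the other two from dominated convergence. The proof allows $Q$ and $N$ to be dependent.
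\end{abstract}

\section{Introduction}

In the stochastic model of PageRank, the rank $R$ of a page satisfies
\begin{equation}\label{eq:SFPE}
R \stackrel{\mathcal D}{=} Q+\sum_{i=1}^N C_iR_i .
\end{equation}
Here $N$ counts the incoming links, the $R_i$ are independent copies of $R$, the $C_i$ are iid copies of a weight $C\ge0$, and $Q\ge 0$ is the page's own contribution. Jelenkovi\'c and Olvera-Cravioto \cite{JO10} showed that each of $C$, $N$ and $Q$ can give $R$ a power tail of index $\alpha$ (their Theorems 4.2, 5.1 and 6.1). The purpose of this paper is to give one short proof of these three results.

Section~\ref{S.Model} constructs $R$ on a tree and reviews earlier proofs. Section~\ref{S.Moments} states the estimate on which everything rests, Proposition~\ref{P.OneStep}. If $\phi$ is a smooth approximation to the indicator of $(1,\infty)$, then for some $\delta>0$,
\begin{equation}\label{eq:Intro}
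E[\phi(R/x)]=E[N]\,E[\phi(CR/x)]+E[\phi((Q+\mu N)/x)]+O(x^{-\alpha-\delta}),
\end{equation}
where $C$ is independent of $R$, and $\mu=E[CR]$ if $\alpha>1$, $\mu=0$ if $\alpha\le1$. The proof uses only moments of order \emph{below} $\alpha$, yet the error has order \emph{above} $\alpha$. The reason is that each error term is bounded by products of two independent factors, whose exponents add. Thus \eqref{eq:Intro} is available before the exact tail of $R$ is known, and it is a linear equation that can be solved by iteration.

In Section~\ref{S.C} the weights dominate, that is, $E[N]E[C^\alpha]=1$. Then \eqref{eq:Intro} is a renewal equation to which the key renewal theorem applies directly. No implicit renewal theorem is needed, and hence neither its smoothing operator nor its Tauberian step. The required moments come from a single recursive inequality, which replaces the multinomial estimate and the induction over integer moments in \cite[Lemmas 3.2, 4.2 and 7.1]{JO10}.

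In Sections~\ref{S.N} and \ref{S.Q}, $N$ or $Q$ is regularly varying and $E[N]E[C^\alpha]<1$. Then the solution of \eqref{eq:Intro} is a geometrically convergent series, and we take the limit term by term. This removes the asymptotics for trees of finite depth, the theorems on heavy-tailed random sums behind them, the truncated Chernoff bounds, and the uniform bound over generations \cite[Proposition 5.1]{JO10}.

Section~\ref{S.Proofs} proves the two estimates of Section~\ref{S.Moments}, and also a complement on the positivity of the constant. Beyond textbook facts we use only the key renewal theorem and Potter's bounds, both stated where they are needed.

\section{Model description}\label{S.Model}

Let $Q\ge0$ with $P(Q>0)>0$, let $N\in\{0,1,2,\dots\}$, and let $C,C_1,C_2,\dots$ be iid, nonnegative and independent of the pair $(Q,N)$. In \cite{JO10}, $Q$ and $N$ are also independent of each other; we do not need this. We assume $P(N>0)P(C>0)>0$, since otherwise $R=Q$. Write
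$$m=E[N],\qquad \rho_\beta=mE[C^\beta],\qquad \rho=\rho_1,\qquad \|Y\|_\beta=(E[Y^\beta])^{1/\beta}.$$
The letter $K$ denotes a finite constant whose value may change from line to line.

\subsection{The solution on a tree}

Attach an independent copy of $(Q,N,C_1,C_2,\dots)$ to every finite sequence $v$ of positive integers. The tree has the empty sequence as its root. A node $v$ has children $(v,1),\dots,(v,N_v)$, and the edge to $(v,i)$ has weight $C_{v,i}$. Each node $v$ of the tree contributes $Q_v$ times the product of the edge weights between the root and $v$. Let $R^{(n)}$ be the total contribution of generations $0,\dots,n$, and let $R$ be the increasing limit of $R^{(n)}$. This is the solution of \eqref{eq:SFPE} studied in \cite{JO10}. Splitting at the root gives
\begin{equation}\label{eq:Root}
R^{(n+1)}=Q+\sum_{i=1}^N C_iR_i^{(n)},\qquad R=Q+\sum_{i=1}^N X_i,\qquad X_i=C_iR_i,
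\end{equation}
where the $R_i^{(n)}$ and the $R_i$ are iid copies of $R^{(n)}$ and $R$, independent of $(Q,N,C_1,C_2,\dots)$. We write $X=CR$, with $C$ independent of $R$, for a generic summand.

\subsection{Related work}

For $N\equiv1$, the case of dominant weights is due to Kesten \cite{Kesten}, Grincevi\v{c}ius \cite{Grin} and Goldie \cite{Goldie}, and the case of dominant $Q$ to Grincevi\v{c}ius \cite{Grin} and Grey \cite{Grey}. The linearization and exponential tilting used below are those of \cite{Goldie}, carried to trees in \cite{JO10}.

The theorems of \cite{JO10} were extended to arbitrarily dependent vectors $(Q,N,C_1,C_2,\dots)$ in \cite{JO12a,JO12b}, by implicit renewal theory, and in \cite{O12}, by uniform bounds over generations. We do not treat that generality. Volkovich and Litvak \cite{VL} handle regularly varying $N$ and $Q$ by Laplace transforms, under additional conditions on the means.

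For $C\equiv1$, Asmussen and Foss \cite{AF} give a short proof that $P(R>x)\sim P(Q+E[R]N>x)/(1-m)$. They encode the almost surely finite tree as a stopped random walk and apply a theorem of Foss and Zachary on its maximum. Our Proposition~\ref{P.RV} is a weighted version of their formula for regularly varying tails, and \eqref{eq:Intro} is a rigorous form of the heuristic that opens their Section~2.

The closest method is that of Damek and Ko{\l}odziejek \cite{DK}, who follow \cite{BDGHU} and treat $N\equiv1$. From them come the smooth test functions, the subtraction of the inhomogeneous term, and inequality \eqref{eq:Delta}. Exchanging summands one at a time is Lindeberg's device \cite{Lindeberg}, and Lemma~\ref{L.Moments} adapts the usual proof of Rosenthal's inequality for nonnegative variables \cite{Rosenthal}. What appears to be new is that exchanging the summands for their mean gives a power-saving error even when $N$ is as heavy-tailed as $R$. This is what lets one estimate serve all three cases.

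\section{Moments of $R$ and the one-step estimate}\label{S.Moments}

We begin with the moments. The following lemma is proved in Section~\ref{SS.MomentProof}.

\begin{lem}\label{L.Moments}
Let $\beta>0$, $\rho_\beta<1$ and $E[Q^\beta]<\infty$. If $\beta>1$, assume also that $\rho<1$ and $E[N^\beta]<\infty$. Then $E[R^\beta]<\infty$. If $\beta\ge1$, then $E[R]=E[Q]/(1-\rho)$.
\end{lem}

The hypotheses of each of the three theorems will imply the following condition on $\alpha>0$.

\medskip\noindent
{\bf Condition A.} For all $\beta<\alpha$ close enough to $\alpha$, we have $\rho_\beta<1$ and $E[Q^\beta+N^\beta]<\infty$. Moreover, $E[N^{1+\epsilon}]<\infty$ for some $0<\epsilon<1$, and $\rho<1$ if $\alpha>1$.
\medskip

Under Condition A, Lemma~\ref{L.Moments} shows that $R$ and $X$ have finite moments of all orders in $(0,\alpha)$. Put
$$B=Q+\mu N,\qquad
\mu=\begin{cases}0,&\alpha\le1,\\ E[X]=E[C]E[Q]/(1-\rho),&\alpha>1.\end{cases}$$
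A \emph{test function} is a smooth nondecreasing function $\phi$ that equals $0$ on $[0,1/2]$ and $1$ on $[2,\infty)$. Given $\phi$, define for $x>0$
\begin{equation}\label{eq:fg}
f(x)=E[\phi(R/x)],\qquad g(x)=f(x)-mE[f(x/C)]=E\Big[\phi(R/x)-\sum_{i=1}^N\phi(X_i/x)\Big],
\end{equation}
with the convention $f(x/0)=g(x/0)=0$. Both functions are bounded and continuous. The next result is proved in Section~\ref{SS.OneStepProof}.

\begin{prop}\label{P.OneStep}
Under Condition A there is $0<\delta<\alpha$ such that, for every test function,
$$g(x)=E[\phi(B/x)]+O(x^{-\alpha-\delta}),\qquad x\to\infty .$$
\end{prop}

Two observations lead from $g$ back to the tail of $R$. First, let $\Pi_n=C_1\cdots C_n$ and $\Pi_0=1$. Iterating $f(x)=g(x)+mE[f(x/C)]$ leaves, after $n$ steps, the remainder $m^nE[f(x/\Pi_n)]$. For $\beta$ as in Condition A, Markov's inequality gives $f(x)\le Kx^{-\beta}$, so the remainder is at most $Kx^{-\beta}\rho_\beta^n\to0$. Hence
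\begin{equation}\label{eq:Series}
f(x)=\sum_{n=0}^\infty m^nE[g(x/\Pi_n)].
\end{equation}

Second, let
$$c_\phi=\alpha\int_0^\infty\phi(y)y^{-\alpha-1}\,dy=\int_{1/2}^2\phi'(y)y^{-\alpha}\,dy .$$
There are test functions $\phi_-\le 1_{(1,\infty)}\le\phi_+$ with $c_{\phi_-}$ and $c_{\phi_+}$ arbitrarily close to $1$. So for any positive function $T$ and any constant $H$, as $x\to\infty$,
\begin{equation}\label{eq:Sandwich}
\frac{f(x)}{T(x)}\to c_\phi H\ \text{ for every test function}\quad\Longrightarrow\quad \frac{P(R>x)}{T(x)}\to H .
\end{equation}

\section{The case when the weights dominate}\label{S.C}

The following is Theorem 4.2 of \cite{JO10}.

\begin{thm}\label{T.C}
Let $\alpha>0$ satisfy $E[N]E[C^\alpha]=1$ and $0<E[C^\alpha\log C]<\infty$, and let the law of $\log C$ given $C>0$ be nonarithmetic. Suppose that $E[Q^\alpha]<\infty$, that $E[N^{\alpha\vee(1+\epsilon)}]<\infty$ for some $0<\epsilon<1$, and that $\rho<1$ if $\alpha>1$. Then $x^\alpha P(R>x)\to H$ as $x\to\infty$, where
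\begin{align*}
H&=\frac{1}{E[N]E[C^\alpha\log C]}\int_0^\infty x^{\alpha-1}\big(P(R>x)-E[N]P(CR>x)\big)\,dx\\
&=\frac{E\big[\big(Q+\sum_{i=1}^NC_iR_i\big)^\alpha-\sum_{i=1}^N(C_iR_i)^\alpha\big]}{\alpha E[N]E[C^\alpha\log C]}.
\end{align*}
The integral and the expectation converge absolutely.
\end{thm}

\noindent{\sc Remark.} For $\alpha\ge1$ the last numerator is at least $E[Q^\alpha]$, so $H>0$. For $\alpha<1$, positivity is not proved in \cite{JO10}; later results on positivity are in \cite{ADM,BDZ,JO15}. Section~\ref{SS.Positive} gives a direct proof that $H>0$ for every $\alpha$, which is not used elsewhere.

\medskip

One preliminary lemma identifies the constant.

\begin{lem}\label{L.Constant}
Assume Condition A. Let $\phi$ be a test function, or let $\phi=1_{(1,\infty)}$ and $c_\phi=1$. Define $g$ by \eqref{eq:fg}. Then
$$\int_0^\infty\alpha x^{\alpha-1}g(x)\,dx=c_\phi D,\qquad D=E\Big[R^\alpha-\sum_{i=1}^NX_i^\alpha\Big]\in(-\infty,\infty],$$
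and both integrands have integrable negative parts.
\end{lem}

\begin{proof}
Let $\nu(x)=\#\{i\le N:X_i>x\}$ and $p(x)=P(X>x)$. Since $(\nu-1)^+\le\min\{\nu,\nu(\nu-1)\}$, conditioning on $N$ gives
\begin{equation}\label{eq:Two}
E[(\nu(x)-1)^+]\le E\big[\min\{Np(x),(Np(x))^2\}\big]\le E[N^{1+\epsilon}]\,p(x)^{1+\epsilon}.
\end{equation}
This is integrable against $x^{\alpha-1}dx$, because $p(x)\le 1\wedge Kx^{-\beta}$ with $\beta<\alpha<\beta(1+\epsilon)$.

Now let $J(x)=\phi(R/x)-\sum_{i\le N}\phi(X_i/x)$. The sum has at most $\nu(x/2)$ nonzero terms, each bounded by $\phi(R/x)\le1$. Hence $J(x)\ge-(\nu(x/2)-1)^+$, and the Fubini--Tonelli theorem applies to $\alpha x^{\alpha-1}J(x)$. It gives the claim, since $E[J(x)]=g(x)$ and $\int_0^\infty\alpha x^{\alpha-1}\phi(y/x)\,dx=c_\phi y^\alpha$ for $y\ge0$.
\end{proof}

We use the key renewal theorem on the line in the following form \cite[Theorem 4.2]{AMN}; see also \cite[Section 3]{DK}. Let $S_n$, with $S_0=0$, be a random walk whose steps are nonarithmetic and have mean $\lambda\in(0,\infty)$. If $G$ is continuous and $\sum_{k\in\mathbb Z}\sup_{[k,k+1]}|G|<\infty$, then
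\begin{equation}\label{eq:KRT}
\sum_{n=0}^\infty E[G(t-S_n)]\to\frac1\lambda\int_{-\infty}^\infty G(s)\,ds,\qquad t\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T.C}]
At $\alpha$, the function $\beta\mapsto\rho_\beta$ has value $1$ and left derivative $\lambda=mE[C^\alpha\log C]>0$. So Condition A holds. The hypotheses also give $E[B^\alpha]<\infty$.

Let $S_n$ be the random walk with step law $me^{\alpha s}P(\log C\in ds)$, $s\in\mathbb R$. This is a nonarithmetic probability law with mean $\lambda$. Fix a test function and put $G(t)=e^{\alpha t}g(e^t)$. Then \eqref{eq:Series} reads
$$e^{\alpha t}f(e^t)=\sum_{n=0}^\infty E[G(t-S_n)].$$
The function $G$ is continuous. By Proposition~\ref{P.OneStep} and the boundedness of $g$,
$$|G(t)|\le e^{\alpha t}P(2B>e^t)+Ke^{-\delta|t|},\qquad t\in\mathbb R .$$
Therefore $\sum_k\sup_{[k,k+1]}|G|\le K(E[B^\alpha]+1)<\infty$. By \eqref{eq:KRT} and Lemma~\ref{L.Constant}, $D$ is finite and
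$$x^\alpha f(x)\to\frac1\lambda\int_0^\infty y^{\alpha-1}g(y)\,dy=c_\phi\frac{D}{\alpha\lambda}.$$
Now \eqref{eq:Sandwich} gives $x^\alpha P(R>x)\to D/(\alpha\lambda)$, which is the second expression for $H$. Lemma~\ref{L.Constant} with $\phi=1_{(1,\infty)}$ gives the first expression and the absolute convergence.
\end{proof}

\section{The case when $N$ dominates}\label{S.N}

A positive function $T$ is regularly varying with index $-\alpha$, written $T\in\mathcal R_{-\alpha}$, if $T(xy)/T(x)\to y^{-\alpha}$ as $x\to\infty$ for every $y>0$. Potter's bounds \cite[Theorem 1.5.6]{BGT} state that for each $\eta>0$ there is then an $x_0>0$ such that
\begin{equation}\label{eq:Potter}
T(x/y)/T(x)\le2\max\{y^{\alpha-\eta},y^{\alpha+\eta}\}\qquad\text{whenever } x\ge x_0,\ x/y\ge x_0 .
\end{equation}
In particular, $x^{-\alpha-\eta}=o(T(x))$ and $T(x)=o(x^{-\alpha+\eta})$ for every $\eta>0$. The next proposition serves both this section and the following one.

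\begin{prop}\label{P.RV}
Let $\alpha>1$, $\rho\vee\rho_\alpha<1$, $E[Q]<\infty$, and $E[C^{\alpha+\kappa}]<\infty$ for some $\kappa>0$. Put $\mu=E[C]E[Q]/(1-\rho)$. If $T(x)=P(Q+\mu N>x)\in\mathcal R_{-\alpha}$, then
$$P(R>x)\sim\frac{P(Q+\mu N>x)}{1-\rho_\alpha},\qquad x\to\infty .$$
\end{prop}

\begin{proof}
Condition A holds, because $\rho_\beta<1$ on $[1,\alpha]$ by convexity, $\mu>0$, and $B=Q+\mu N$ has all moments of order in $(0,\alpha)$. Fix a test function. By Proposition~\ref{P.OneStep} and bounded convergence,
$$\frac{g(x)}{T(x)}=\int_{1/2}^2\phi'(y)\frac{T(xy)}{T(x)}\,dy+o(1)\to c_\phi .$$
Hence $g(x/y)/T(x)\to c_\phi y^\alpha$ for each $y\ge0$. Since $g$ is bounded and $T$ is positive and nonincreasing, we also have $|g|\le KT$ on $(0,\infty)$.

By continuity, choose $0<\eta<1$ with $\rho_{\alpha-\eta}\vee\rho_{\alpha+\eta}<1$. Then
$$|g(x/y)|/T(x)\le K(y^{\alpha-\eta}+y^{\alpha+\eta}),\qquad x\ge x_0,\ y>0 .$$
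For $x/y\ge x_0$ this follows from \eqref{eq:Potter}. For $x/y<x_0$ it holds because $g$ is bounded and \eqref{eq:Potter} gives $T(x_0)/T(x)\le2(x/x_0)^{\alpha+\eta}\le 2y^{\alpha+\eta}$. As $m^nE[\Pi_n^{\alpha\pm\eta}]=\rho_{\alpha\pm\eta}^n$ is summable, dominated convergence in \eqref{eq:Series} yields
$$\frac{f(x)}{T(x)}\to c_\phi\sum_{n=0}^\infty m^nE[\Pi_n^\alpha]=\frac{c_\phi}{1-\rho_\alpha}.$$
The result follows from \eqref{eq:Sandwich}.
\end{proof}

We now obtain Theorem 5.1 of \cite{JO10}.

\begin{thm}\label{T.N}
Let $P(N>x)\in\mathcal R_{-\alpha}$ with $\alpha>1$. If $\rho\vee\rho_\alpha<1$ and $E[C^{\alpha+\kappa}+Q^{\alpha+\kappa}]<\infty$ for some $\kappa>0$, then
$$P(R>x)\sim\frac{(E[C]E[Q])^\alpha}{(1-\rho)^\alpha(1-\rho_\alpha)}\,P(N>x),\qquad x\to\infty .$$
\end{thm}

\begin{proof}
For any random variables $U,V\ge0$ and $0<\eta<1$,
$$P(U>x)\le P(U+V>x)\le P(U>(1-\eta)x)+P(V>\eta x).$$
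Apply Markov's inequality to the last term, let $x\to\infty$, and then let $\eta\downarrow0$. This shows that
\begin{equation}\label{eq:UV}
P(U>x)\in\mathcal R_{-\alpha},\ \ E[V^{\alpha+\kappa}]<\infty\quad\Longrightarrow\quad P(U+V>x)\sim P(U>x).
\end{equation}
With $U=\mu N$ and $V=Q$ we get $P(Q+\mu N>x)\sim\mu^\alpha P(N>x)$, and Proposition~\ref{P.RV} applies.
\end{proof}

\section{The case when $Q$ dominates}\label{S.Q}

The last of the three results is Theorem 6.1 of \cite{JO10}.

\begin{thm}\label{T.Q}
Let $P(Q>x)\in\mathcal R_{-\alpha}$ with $\alpha>1$. If $\rho\vee\rho_\alpha<1$ and $E[C^{\alpha+\kappa}+N^{\alpha+\kappa}]<\infty$ for some $\kappa>0$, then
$$P(R>x)\sim\frac{P(Q>x)}{1-\rho_\alpha},\qquad x\to\infty .$$
\end{thm}

\begin{proof}
Use \eqref{eq:UV} with $U=Q$ and $V=\mu N$, and then Proposition~\ref{P.RV}.
\end{proof}

\section{Proofs}\label{S.Proofs}

\subsection{Moments of $R$}\label{SS.MomentProof}

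\begin{proof}[Proof of Lemma \ref{L.Moments}]
For $\beta\le1$, subadditivity in \eqref{eq:Root} gives $E[(R^{(n+1)})^\beta]\le E[Q^\beta]+\rho_\beta E[(R^{(n)})^\beta]$. Hence $E[R^\beta]\le E[Q^\beta]/(1-\rho_\beta)$, with equality throughout if $\beta=1$.

Let $\beta>1$. By the case just treated, $E[R]=E[Q]/(1-\rho)<\infty$. Put $a_n=\|R^{(n)}\|_\beta$, $Y_i=C_iR_i^{(n)}$ and $V=\sum_{i\le N}Y_i$. Choose $\theta>1$ with $\theta\rho_\beta<1$. Since $(y+z)^{\beta-1}\le\theta y^{\beta-1}+Kz^{\beta-1}$ for $y,z\ge0$,
$$V^\beta=\sum_{i=1}^NY_iV^{\beta-1}\le\theta\sum_{i=1}^NY_i^\beta+K\sum_{i=1}^NY_i(V-Y_i)^{\beta-1}.$$
Given $N$, the variables $Y_i$ and $V-Y_i$ are independent. The first has mean at most $E[C]E[R]$, and the second has $L^\beta$ norm at most $N\|C\|_\beta a_n$. So by Jensen's inequality the last sum has mean at most $KE[N^\beta]a_n^{\beta-1}$, and
$$a_n\le a_{n+1}\le\|Q\|_\beta+\big(\theta\rho_\beta a_n^\beta+Ka_n^{\beta-1}\big)^{1/\beta},$$
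with $K$ independent of $n$. As $a_0=\|Q\|_\beta$, every $a_n$ is finite. If $a_n\to\infty$, dividing by $a_n$ would give $1\le\theta\rho_\beta$, which is false. Thus $\|R\|_\beta=\lim a_n<\infty$.
\end{proof}

\subsection{The one-step estimate}\label{SS.OneStepProof}

For a function $h$ on $[0,\infty)$ write $\Delta h(z,y)=h(z+y)-h(z)-h(y)$. Suppose that $h$ is bounded, Lipschitz and zero on $[0,1/2]$, as both $\phi$ and $\phi'$ are. Then $|\Delta h(z,y)|\le K\min\{1,z,y\}$, and $\Delta h(z,y)=0$ when $z\vee y\le1/4$. Consequently, for fixed $0<a\le1$ and $b>0$,
\begin{equation}\label{eq:Delta}
|\Delta h(z,y)|\le K(z\wedge y)^a(z\vee y)^b,\qquad z,y\ge0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{P.OneStep}]
For a small $\delta>0$, put $\beta=\alpha-\delta$ and $\gamma=2\delta$, so that $\beta+\gamma=\alpha+\delta$. We pass from $B=Q+\mu N$ to $R=Q+\sum_{i\le N}X_i$ by exchanging one summand at a time. Let
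$$Z_i=Q+X_1+\dots+X_{i-1}+(N-i)\mu,\qquad 1\le i\le N .$$
Then $Z_1+\mu=B$, $Z_i+X_i=Z_{i+1}+\mu$ and $Z_N+X_N=R$. Note that $X_i$ is independent of $(Q,N,X_1,\dots,X_{i-1})$, which determines $Z_i$. For $x>2\mu$ we have $\phi(\mu/x)=0$, and telescoping in \eqref{eq:fg} gives
\begin{equation}\label{eq:Telescope}
g(x)-E[\phi(B/x)]=E\left[\sum_{i=1}^N\left\{\Delta\phi\Big(\frac{Z_i}{x},\frac{X_i}{x}\Big)-\Delta\phi\Big(\frac{Z_i}{x},\frac{\mu}{x}\Big)\right\}\right].
\end{equation}

\emph{The case $\alpha\le1$.} Here $\mu=0$, so the second term in braces vanishes. Take $\delta$ so small that $\gamma\le\beta$. By \eqref{eq:Delta},
$$|\Delta\phi(z,y)|\le K(z\wedge y)^\beta(z\vee y)^\gamma\le Kz^\gamma y^\beta .$$
So \eqref{eq:Telescope} is bounded in absolute value by $Kx^{-\alpha-\delta}E[X^\beta]\,E[\sum_{i\le N}Z_i^\gamma]$. Given $(Q,N)$, subadditivity bounds the mean of $Z_i^\beta$ by $Q^\beta+NE[X^\beta]$. Jensen's inequality then gives
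$$E\Big[\sum_{i=1}^NZ_i^\gamma\Big]\le E\big[N(Q^\beta+NE[X^\beta])^{\gamma/\beta}\big]\le E[NQ^\gamma]+KE[N^{1+\gamma/\beta}].$$
Both terms are finite once $\gamma(1+\epsilon)/\epsilon\le\beta$, the first by H\"older's inequality. This holds for small $\delta$.

\emph{The case $\alpha>1$.} Take $\delta$ so small that $\gamma\le1\wedge(\beta-1)$. Since $E[X_i]=\mu$, the integrable random variable $\sum_{i\le N}(X_i-\mu)\phi'(Z_i/x)$ has mean zero. We may therefore replace $\Delta\phi$ in \eqref{eq:Telescope} by
$$r(z,y)=\Delta\phi(z,y)-y\phi'(z)=\int_0^y\Delta(\phi')(z,s)\,ds .$$
By \eqref{eq:Delta} with $h=\phi'$, $a=\gamma$ and $b=\beta-1$, the integrand has absolute value at most $K(z^\gamma s^{\beta-1}+z^{\beta-1}s^\gamma)$. Hence
$$|r(z,y)|\le K\big(z^\gamma y^\beta+z^{\beta-1}y^{1+\gamma}\big).$$
Both monomials have total degree $\alpha+\delta$, degree at most $\beta$ in $y$, and degree at most $\beta-1$ in $z$. By independence and $E[X^\beta]<\infty$, \eqref{eq:Telescope} is bounded in absolute value by
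$$Kx^{-\alpha-\delta}E\Big[\sum_{i=1}^N(1+Z_i)^{\beta-1}\Big]\le Kx^{-\alpha-\delta}E\big[N(1+Q+N\|X\|_\beta)^{\beta-1}\big].$$
Here we used Jensen's inequality and the fact that, given $(Q,N)$, the $L^\beta$ norm of $Z_i$ is at most $Q+N\|X\|_\beta$. The last expectation is at most $KE[(1+Q+N)^\beta]<\infty$.
\end{proof}

This completes the proofs of Theorems \ref{T.C}, \ref{T.N} and \ref{T.Q}.

\subsection{A complement: positivity of $H$}\label{SS.Positive}

\begin{prop}
In Theorem \ref{T.C}, $H>0$.
\end{prop}

\begin{proof}
We keep the notation of Section~\ref{S.C}. Let $M=\max_{i\le N}X_i$, with $M=0$ if $N=0$, and put
$$u(t)=e^{\alpha t}P(R>e^t),\qquad q(t)=e^{\alpha t}P(M\le e^t<R),\qquad w(t)=\frac{P(M>e^t)}{m\,p(e^t)},$$
where $0/0=1$. Since $R\ge M+Q$, we have $\int q(t)\,dt=E[R^\alpha-M^\alpha]/\alpha>0$. Also $P(M>x)=m\,p(x)-E[(\nu(x)-1)^+]$. So $0<w\le1$, and \eqref{eq:Two} gives $1-w(t)\le Ke^{-\epsilon\alpha t/2}$. (The same ratio is bounded in this way in \cite[(2.11)]{Dim}.)

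Splitting $\{R>e^t\}$ according to whether $M>e^t$ gives $u(t)=q(t)+w(t)E[u(t-S_1)]$. By iteration,
$$u(t)\ge\sum_{n=0}^\infty E\Big[q(t-S_n)\prod_{k=0}^{n-1}w(t-S_k)\Big].$$
Integrate over $t\le\tau$. In the $n$th term, substitute $s=t-S_n$ and reverse the order of the first $n$ steps of the walk. As $w\le1$, we obtain for $\tau>0$
$$\frac1\tau\int_{-\infty}^\tau u(t)\,dt\ge\int_{-\infty}^\infty q(s)\,E\Big[\frac{\#\{n\ge0:s+S_n\le\tau\}}{\tau}\prod_{k=1}^\infty w(s+S_k)\Big]ds .$$
Let $\tau\to\infty$. The left side tends to $H$. Almost surely $S_n/n\to\lambda$, so the fraction on the right tends to $1/\lambda$ and the infinite product is positive. Fatou's lemma gives $H>0$.
\end{proof}

\end{document}
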